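\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{rem*}{Remark}
\newtheorem{step}{Step}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\Simple}{\mathscr S}
\newcommand{\inv}{^{-1}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fw}{\mathfrak w}

\DeclareMathOperator{\prim}{Prim}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\ad}{Ad}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\ind}{Ind}
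\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\title{Primitive Ideals and Polynomial Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Our aim is to decide whether a compactly generated amenable group
  with a $T_1$ primitive ideal space must have polynomial growth, as
  Moore and Rosenberg showed for connected groups and for discrete
  groups. We prove that it must, unless it has a subquotient that is
  nondiscrete, compactly generated, totally disconnected and
  topologically simple. No amenable group with such a subquotient is
  known, but we do not rule one out. With the same proviso, we show
  that polynomial growth is equivalent to a spectral gap in every
  nontrivial irreducible representation.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

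In this paper we return to a theme of Moore and Rosenberg \cite{mr}:
the relation between the growth of a locally compact group $G$ and the
separation properties of $\prim G$, the primitive ideal space of
$C^*(G)$. This space is always $T_0$. It is $T_1$ when every primitive
ideal is maximal, that is, when every irreducible representation of
$G$ generates a simple $C^*$-algebra. For groups of type~I this is the
CCR property, and for other groups it is the natural substitute. What
is new here is that we allow the group of components of $G$ to be
neither compact nor discrete.

The subject began with solvable Lie groups. Pukanszky \cite{puk} proved
that a connected, simply connected, solvable Lie group has a $T_1$
primitive ideal space exactly when it is of type~R, meaning that all
the eigenvalues in its adjoint representation have modulus one. At
about the same time Guivarc'h \cite{gui} and Jenkins \cite{jen} found
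that, among connected Lie groups, type~R is the same as polynomial
growth. Moore and Rosenberg then treated all connected groups, obtained
a nearly complete result for almost connected groups, and discovered a
parallel theorem for discrete groups. For amenable groups their
findings can be put in one sentence.

\begin{thm}[{\cite[Theorems 1 and 5, and p.~220]{mr}}]
  \label{moore rosenberg}
  Let $G$ be a compactly generated amenable group that is either
  connected or discrete. Then $\prim G$ is $T_1$ if and only if $G$ has
  polynomial growth.
\end{thm}

In the discrete case they state the condition as virtual nilpotence,
which is equivalent by Gromov's theorem \cite{gro}. That case remains
in use, for instance in the work of Eckhardt and Raum on rigidity
\cite{er} and in that of Christensen and Neshveyev on groupoid algebras
\cite{cn}.

Theorem~\ref{moore rosenberg} leaves an evident problem. \emph{Does a
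compactly generated amenable group with a $T_1$ primitive ideal space
always have polynomial growth?} Much of the later work has gone in the
opposite direction, enlarging the supply of groups for which $\prim G$
is $T_1$; we mention Ludwig's results on nilpotent groups \cite{lud}
and those of Echterhoff \cite{ech}, and refer to \cite{pal, bh} for
surveys. Closer to our concerns is a theorem of Carey and Moran
\cite{carmor}. If $N$ is an open normal subgroup with $G/N$ abelian,
they show that $\prim G$ is $T_1$ precisely when the quasi-orbits of
$G$ in $\prim N$ are closed.

It is worth seeing why the discrete argument does not simply carry
over. A finitely generated group that is not virtually nilpotent has an
infinite quotient whose regular representation is factorial, and the
kernel of that representation is primitive but, by amenability, not
maximal. Now consider $\Q_p^2\rtimes\Z$, with the generator acting by
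$(x,y)\mapsto(px,p\inv y)$. This group has exponential growth. Yet its
regular representation is built from the dual orbits that miss the
coordinate axes. These orbits are closed, and the associated primitive
ideals are maximal. The ideals that fail to be maximal come from the
axes, which have measure zero. In general, then, one has to produce
rather special representations, and to do so with no abelian normal
subgroup in sight.

Our solution is to ask only which irreducible representations weakly
contain the trivial one. We call $G$ \emph{gapped} if the trivial
representation is the only one that does. This is formally weaker than
the $T_1$ property, and it is well suited to induction. The central
observation is that if a compactly generated gapped group maps onto
$\Z$, then the kernel is again compactly generated and gapped.
Together with the structure theory of Caprace and Monod \cite{cm}, this
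leads to what we call the ``Spectral Gap theorem'',
Theorem~\ref{main}. In Section~\ref{sec:t1} we use it to answer the
problem affirmatively whenever the group of components is elementary in
the sense of Wesolek \cite{wes}, and in fact for a class that contains
every amenable group of which we are aware. Several facts about Lie
groups with infinitely many components are needed along the way. They
are collected, with proofs, in an appendix.

We should say at the outset where we fall short. Let $\Simple$ be the
class of nondiscrete, compactly generated, topologically simple,
totally disconnected locally compact groups. Our argument ends either
with polynomial growth or with an \emph{amenable} member of $\Simple$.
Caprace, Reid and Willis \cite{crw} have proved that a large part of
$\Simple$ consists of nonamenable groups, and no amenable member appears
in the literature. We do not prove that there is none. Thus we settle
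the problem for all groups with no subquotient in $\Simple$, and a
counterexample to the general statement would furnish the first
amenable group in $\Simple$.

\section{Preliminaries}
\label{prelim}

All our groups are locally compact, Hausdorff and second countable, and
all representations are unitary and strongly continuous. We write $G^0$
for the identity component of $G$. A \emph{subquotient} of $G$ is a
quotient of a closed subgroup by a closed normal subgroup of that
subgroup. Subquotients of amenable groups are amenable.

We follow \cite[Appendices C--G]{bhv} for positive definite functions,
weak containment $\prec$, and amenability. In particular, $1_G\prec\pi$
if and only if $\pi$ almost has invariant vectors, uniformly on compact
sets.

\begin{defn}
  A group $G$ is \emph{gapped} if every irreducible representation
  $\pi$ with $1_G\prec\pi$ is trivial.
\end{defn}

Quotients of gapped groups are gapped.

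A group with a compact generating neighborhood $\Sigma$ has
\emph{polynomial growth} if the Haar measure of $\Sigma^n$ is bounded
by a polynomial in $n$. This property passes to quotients, and if $C$
is a compact normal subgroup, then $G$ has it if and only if $G/C$
does \cite{gui}. We use the following theorem of Gromov, Trofimov and
Losert \cite{gro, tro, los}.

\begin{thm}
  \label{gromov}
  A compactly generated totally disconnected group has polynomial
  growth if and only if it has a compact open normal subgroup with
  virtually nilpotent quotient.
\end{thm}

The \emph{discrete residual} $\res(G)$ is the intersection of all open
normal subgroups of $G$. It is closed and invariant under all
automorphisms of $G$. From \cite{cm} we need three facts. The first is
due to Macbeath and \'Swierczkowski, and the others are Corollary~4.1
and the totally disconnected case of Theorem~A in \cite{cm}.

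\begin{thm}
  \label{caprace monod}
  Let $G$ be compactly generated.
  \begin{enumerate}
  \item Every closed cocompact subgroup of $G$ is compactly generated.
  \item If $\res(G)$ is trivial, then $G$ has a compact open normal
    subgroup.
  \item If $G$ is totally disconnected and noncompact, and has no
    infinite discrete quotient, then some closed cocompact normal
    subgroup of $G$ has a quotient in $\Simple$.
  \end{enumerate}
\end{thm}

Lie groups may have countably many components. The \emph{nilradical} of
a Lie group is its largest connected nilpotent normal subgroup; it is
closed. We use without comment the fact that a connected amenable
semisimple Lie group is compact.

\section{The Spectral Gap theorem}
\label{sec:gap}

In this section we characterize polynomial growth by means of the
irreducible representations that weakly contain $1_G$. The results on
Lie groups that enter the proof may be found in
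Appendix~\ref{appendix}.

\begin{thm}
  \label{main}
  Let $G$ be a compactly generated amenable group.
  \begin{enumerate}
  \item If $G$ has polynomial growth, then $G$ is gapped.
  \item If $G$ is gapped, then either $G$ has polynomial growth or
    $G/G^0$ has a subquotient in $\Simple$.
  \end{enumerate}
\end{thm}

We first examine how the gap property behaves on passing to an open
normal subgroup. Amenability plays no part in the next three results.

\begin{lem}
  \label{open normal}
  Let $N$ be an open normal subgroup of a gapped group $G$.
  \begin{enumerate}
  \item If $G/N$ is abelian and $\pi$ is an irreducible representation
    of $G$ with $1_N\prec\pi|_N$, then $\pi$ is trivial on $N$.
  \item If $G/N$ is abelian or finite, then $N$ is gapped.
  \end{enumerate}
\end{lem}

\begin{rem*}
  Part (i) is an analogue, at the trivial representation, of one half
  of the theorem of Carey and Moran \cite{carmor}.
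\end{rem*}

\begin{proof}
  For (i), take unit vectors $\xi_i$ that are asymptotically invariant
  under $N$, uniformly on compact sets. Let $\phi$ be a weak* cluster
  point in $L^\infty(G)$ of the functions
  $\langle\pi(\cdot)\xi_i,\xi_i\rangle$. Then $\phi$ is represented by
  a continuous positive definite function, and since $N$ is open we
  have $\phi=1$ on $N$. The cyclic vector of the associated
  representation $\rho$ is therefore fixed by $N$, and as $N$ is
  normal, $\rho$ factors through $G/N$. Regarded as a functional on
  $C^*(G)$, $\phi$ vanishes on $\ker\pi$, so $\rho\prec\pi$. Hence
  $\omega\prec\pi$ for some character $\omega$ of $G/N$. The
  irreducible representation $\overline\omega\otimes\pi$ weakly
  contains $1_G$, and so it is trivial. Thus $\pi=\omega$.

  For (ii), let $\sigma$ be an irreducible representation of $N$ with
  $1_N\prec\sigma$. Suppose first that $G/N$ is abelian. Because $N$ is
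  open, $C^*(N)$ is a subalgebra of $C^*(G)$. By extending a pure state
  we obtain an irreducible representation $\pi$ of $G$ whose
  restriction to $N$ contains $\sigma$. By (i), $\sigma$ is trivial.

  Now suppose that $G/N$ is finite. The restriction of
  $\ind_N^G\sigma$ to $N$ is a finite sum of conjugates of $\sigma$, so
  $\ind_N^G\sigma$ is a finite sum of irreducible representations. By
  continuity of induction,
  \begin{equation*}
    1_G\subset\ind_N^G1_N\prec\ind_N^G\sigma.
  \end{equation*}
  One of the summands therefore weakly contains $1_G$, and must be
  trivial. Consequently some conjugate of $\sigma$ has a nonzero fixed
  vector, and $\sigma$ is trivial.
\end{proof}

\begin{lem}
  \label{kernel}
  Let $G$ be compactly generated and gapped, and let $\theta:G\to\Z$ be
  a continuous surjective homomorphism. Then $\ker\theta$ is compactly
  generated.
\end{lem}

\begin{rem*}
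  The subgroups attached to half-lines in the proof are a classical
  device, used by Milnor \cite{mil} for growth and by Bieri and Strebel
  \cite{bs} for finite presentability. Here they serve to construct
  irreducible representations.
\end{rem*}

\begin{proof}
  Put $N=\ker\theta$, choose $t$ with $\theta(t)=1$, and let $\Sigma$
  be a compact generating neighborhood of $e$. Then
  \begin{equation*}
    C=\{st^{-\theta(s)}:s\in\Sigma\}
  \end{equation*}
  is a compact neighborhood of $e$ in $N$, and $G$ is generated by $C$
  and $t$. For a nonempty set $I\subset\Z$, let $N_I$ be the subgroup
  generated by the sets $t^nCt^{-n}$ with $n\in I$. Each $N_I$ is open,
  and $N_{\Z}=N$.

  We claim that $L:=N_{[0,\infty)}$ is all of $N$. Let $\mathcal F$ be
  the set of continuous positive definite functions on $G$ that equal
  $1$ on $L$. Since $L$ is open, $\mathcal F$ is a weak* closed face of
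  the weak* compact convex set of positive definite functions of norm
  at most one, and it contains the indicator function of $L$. If
  $L\ne N$, then by the Krein--Milman theorem some extreme point of
  $\mathcal F$ is not identically $1$ on $N$. This gives an irreducible
  representation $\pi$ of $G$, nontrivial on $N$, with a unit vector
  $\xi$ fixed by $L$. The vector $\pi(t^{-k})\xi$ is fixed by
  \begin{equation*}
    t^{-k}Lt^k=N_{[-k,\infty)}.
  \end{equation*}
  These open subgroups increase to $N$, so every compact subset of $N$
  lies in one of them. Thus $1_N\prec\pi|_N$, contrary to
  Lemma~\ref{open normal}(i). The claim is proved, and by symmetry we
  also have $N_{(-\infty,0]}=N$.

  By compactness there is an $m\ge0$ such that
  \begin{equation*}
    t\inv Ct\subset N_{[0,m]}\quad\text{and}\quad
    tCt\inv\subset N_{[-m,0]}.
  \end{equation*}
  Conjugating the second inclusion by $t^m$ gives
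  $t^{m+1}Ct^{-m-1}\subset N_{[0,m]}$. Hence $N_{[0,m]}$ is carried
  into itself by conjugation by $t$ and by $t\inv$. It follows that
  $N=N_{[0,m]}$.
\end{proof}

\begin{prop}
  \label{descent}
  Let $G$ be compactly generated and gapped, and let $N$ be an open
  normal subgroup such that $G/N$ is virtually nilpotent. Then $N$ is
  compactly generated and gapped.
\end{prop}

\begin{proof}
  Since $G/N$ is finitely generated, there is a finite chain of
  subgroups from $G$ down to $N$, each normal in its predecessor, with
  quotients finite or infinite cyclic. At each stage
  Lemma~\ref{open normal}(ii) preserves the gap property, and either
  Theorem~\ref{caprace monod}(i) or Lemma~\ref{kernel} preserves
  compact generation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
  We proceed in steps. The first proves (i). The next three prove (ii)
  for totally disconnected groups, and the last restores the identity
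  component.

\begin{step}
  Suppose that $G$ has polynomial growth, and let $\pi$ be irreducible
  with $1_G\prec\pi$. After dividing by its kernel we may assume that
  $\pi$ is injective on $G$, and we must show that $G$ is trivial.

  Let $\nu$ be a compactly supported probability measure on $G$ that is
  invariant under conjugation. By Schur's lemma $\pi(\nu)$ is a scalar,
  and testing on almost invariant vectors shows that the scalar is $1$.
  An average of unitaries can equal $1$ only if almost all of them do,
  so $\nu$ is the point mass at $e$. Taking for $\nu$ a Haar measure,
  we see that $G$ has no nontrivial compact normal subgroup. Since $G$
  is amenable, we also see that
  \begin{equation}
    \label{no compact}
    \text{every nonempty compact conjugation-invariant set contains $e$.}
  \end{equation}

  By Lemma~\ref{Lie quotient}, $G$ is a Lie group, and either $G$ is
  discrete and virtually nilpotent or its nilradical $M$ is nontrivial
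  and simply connected. A nontrivial virtually nilpotent group has a
  finite conjugacy class other than $\{e\}$, so in the first case $G$
  is trivial by \eqref{no compact}.

  It remains to exclude the second case. The center of $M$ is a nonzero
  vector group; let $V$ be a minimal nonzero $G$-invariant subspace of
  it. Suppose that some $g\in G$ has an eigenvalue $\lambda$ on $V$
  with $|\lambda|\ne1$. Replacing $g$ by a positive or negative power,
  we may assume that $|\lambda|\ge2$. Choose a real-linear $f:V\to\C$
  and $v\in V$ such that $f(v)=1$ and $f(gxg\inv)=\lambda f(x)$ for all
  $x\in V$. For $\epsilon\in\{0,1\}^n$ put
  \begin{equation*}
    x_\epsilon=v^{\epsilon_0}g\,v^{\epsilon_1}g\cdots
    v^{\epsilon_{n-1}}g\,g^{-n}\in V,
    \quad\text{so that}\quad
    f(x_\epsilon)=\sum_{i<n}\epsilon_i\lambda^i.
  \end{equation*}
  These $2^n$ numbers are at mutual distance at least $1$. Hence, for a
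  small neighborhood $W$ of $e$ that does not depend on $n$, the sets
  $x_\epsilon W$ are disjoint. As $x_\epsilon$ has word length $O(n)$,
  this contradicts polynomial growth. So all eigenvalues on $V$ have
  modulus one, and by Lemma~\ref{bounded} the group $G$ preserves an
  inner product on $V$. The unit sphere of $V$ now violates
  \eqref{no compact}.
\end{step}

\begin{step}
  Now let $G$ be totally disconnected and gapped, but not of polynomial
  growth. We show that there is a closed normal subgroup $M$ that is
  maximal with respect to the property that $G/M$ does not have
  polynomial growth.

  Let $\{M_i\}$ be a chain of closed normal subgroups with this
  property, and let $M$ be the closure of their union. Suppose that
  $G/M$ has polynomial growth. By Theorem~\ref{gromov} there is an open
  normal subgroup $N\supset M$ with $N/M$ compact and $G/N$ virtually
  nilpotent. By Proposition~\ref{descent}, $N$ is compactly generated.
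  Let $U$ be a compact open subgroup of $N$. Then $UM$ has finite index
  in $N$, so it too is compactly generated. Because $U$ is open, $UM$
  is the directed union of the open subgroups $UM_i$, and hence
  $UM=UM_i$ for some $i$. But then $N/M_i$ is compact, so that $G/M_i$
  has polynomial growth. This contradiction allows us to apply Zorn's
  lemma.

  Passing to a quotient, we may therefore assume in the next two steps
  that
  \begin{equation}
    \label{just}
    \text{$G/M$ has polynomial growth for every closed normal
      $M\ne\{e\}$.}
  \end{equation}
  In particular, $G$ has no nontrivial compact normal subgroup.
\end{step}

\begin{step}
  The group $G$ is not discrete. Here we follow Moore and Rosenberg.
  Suppose that $G$ is discrete. If it had a finite conjugacy class
  other than $\{e\}$, this class would generate a normal subgroup $M$
  whose centralizer $H$ has finite index. The subgroup $H\cap M$ is
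  central in $H$, and $H/(H\cap M)$ embeds in $G/M$, which is virtually
  nilpotent by \eqref{just}. Then $H$, and hence $G$, would be
  virtually nilpotent.

  So all nontrivial conjugacy classes are infinite, and the regular
  representation generates a factor. By amenability this representation
  is faithful on $C^*(G)$, which is therefore prime. A separable prime
  $C^*$-algebra has a faithful irreducible representation \cite{dix}.
  Such a representation is nontrivial and weakly contains $1_G$, which
  is impossible because $G$ is gapped.
\end{step}

\begin{step}
  We now find a subquotient in $\Simple$. Put $R=\res(G)$. Since $G$ is
  not discrete and has no nontrivial compact normal subgroup,
  Theorem~\ref{caprace monod}(ii) shows that $R\ne\{e\}$. It follows
  that $R$ is not compact. By \eqref{just} and Theorem~\ref{gromov},
  there is an open normal subgroup $N\supset R$ with $N/R$ compact and
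  $G/N$ virtually nilpotent. By Proposition~\ref{descent}, $N$ is
  compactly generated and gapped, and its cocompact subgroup $R$ is
  then compactly generated as well.

  Let $R'=\res(N)$, a closed normal subgroup of $G$. Suppose that $R'$
  is trivial. Then $N$ has compact open normal subgroups, by
  Theorem~\ref{caprace monod}(ii). They form a directed family that is
  permuted by $G$, so their union is an open normal subgroup of $G$ and
  contains $R$. Being compactly generated, $R$ lies in a single member
  of the family. This is absurd, as $R$ is closed and noncompact.

  Thus $R'\ne\{e\}$. By \eqref{just} again, there is an open normal
  subgroup $N'\supset R'$ of $G$ with $N'/R'$ compact. Since
  $R\subset N'$, the subgroup $N\cap N'$ has finite index in $N$, and
  therefore $N/R'$ is compact. Every discrete quotient of $N$ is a
  quotient of $N/R'$, and so is finite. As $N$ is noncompact,
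  Theorem~\ref{caprace monod}(iii) provides a subquotient in $\Simple$.
  This proves (ii) for totally disconnected groups.
\end{step}

\begin{step}
  Finally, let $G$ be any compactly generated amenable gapped group
  such that $G/G^0$ has no subquotient in $\Simple$. By what we have
  just proved, $G/G^0$ has polynomial growth. By
  Lemma~\ref{Lie quotient} we may divide by a compact normal subgroup
  and assume that $G$ is a Lie group, that $G/G^0$ is virtually
  nilpotent, and that the nilradical $M$ is simply connected. By
  Proposition~\ref{growth}, it suffices to show that for every $t\in G$
  all eigenvalues of $\ad t$ have modulus one.

  We may replace $t$ by a positive power, and so assume that its image
  lies in a nilpotent normal subgroup of finite index in $G/G^0$. Every
  subgroup of a nilpotent group is subnormal. Hence repeated
  application of Proposition~\ref{descent} shows that the group $G_1$
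  generated by $G^0$ and $t$ is gapped.

  Decompose the Lie algebra of $G$ as
  \begin{equation*}
    \fg=\fl\oplus\fw,
  \end{equation*}
  where both summands are invariant under $\ad t$, all eigenvalues on
  $\fl$ have modulus one, and no eigenvalue on $\fw$ has modulus one.
  Brackets multiply generalized eigenvalues, so
  $[\fl,\fw]\subset\fw$. Suppose that $\fw\ne0$.

  Let $\fr$ be the radical of $\fg$ and $\fm$ the Lie algebra of $M$.
  By amenability $\fg/\fr$ is compact semisimple, so $\ad t$ preserves
  a definite form on it. Every derivation of $\fg$ maps $\fr$ into
  $\fm$ \cite[\S3.8]{var}, and the real algebraic group $\aut\fg$ has
  finitely many components. So $\ad t$ has finite order on $\fr/\fm$.
  Consequently $\fw\subset\fm$.

  Let $\fn$ be the subalgebra generated by $\fw$. It is normalized by
  $\fl$ and by $\fw$, so it is an ideal of $\fg$. It is also invariant
  under $\ad t$ and contained in $\fm$, and we have
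  \begin{equation}
    \label{generated}
    \fn=\fw+[\fn,\fn]\ne[\fn,\fn].
  \end{equation}
  Since $M$ is simply connected and nilpotent, $N_1=\exp\fn$ and
  $N_2=\exp[\fn,\fn]$ are closed normal subgroups of $G_1$, and
  $V=N_1/N_2$ is a nonzero vector group. By \eqref{generated}, $\ad t$
  has no eigenvalue of modulus one on $\fn/[\fn,\fn]$, while all its
  eigenvalues on $\fg/\fn$ have modulus one. Lemma~\ref{split} now
  shows that
  \begin{equation*}
    G_1/N_2=V\rtimes L
  \end{equation*}
  for a closed subgroup $L$ containing the image of $t$. By
  Proposition~\ref{contraction} this group is not gapped. Since it is a
  quotient of $G_1$, we have a contradiction, and so $\fw=0$. \qedhere
\end{step}
\end{proof}

\begin{rem}
  \label{what is left}
  The proof identifies exactly what is missing from an unconditional
  statement. If a compactly generated amenable gapped group fails to
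  have polynomial growth, then the group $N$ of Step~4 is noncompact,
  compactly generated, totally disconnected, amenable and gapped, and
  it has no infinite discrete quotient. Conversely, by
  Theorem~\ref{gromov}, no group with these properties has polynomial
  growth.
\end{rem}

\begin{rem}
  Amenability cannot be dropped from (ii), because every group with
  property (T) is gapped. Compact generation cannot be dropped from
  (i). The group of finitary permutations of a countably infinite set
  is locally finite, but the argument of Step~3 shows that it is not
  gapped.
\end{rem}

The theorem has a cohomological form as well.

\begin{cor}
  \label{cohomology}
  Let $G$ be compactly generated and amenable, and suppose that $G/G^0$
  has no subquotient in $\Simple$. Then the following are equivalent:
  \begin{enumerate}
  \item $G$ has polynomial growth;
  \item no nontrivial irreducible representation of $G$ almost has
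    invariant vectors;
  \item $H^1(G,\pi)$ is Hausdorff for every irreducible representation
    $\pi$ of $G$.
  \end{enumerate}
\end{cor}

\begin{proof}
  The equivalence of (i) and (ii) is Theorem~\ref{main}. By a theorem
  of Guichardet \cite[Proposition~2.12.2]{bhv}, a representation
  without nonzero fixed vectors has a closed space of coboundaries if
  and only if it does not almost have invariant vectors. The trivial
  representation has no nonzero coboundaries. So (ii) and (iii) are
  equivalent.
\end{proof}

\subsection*{Special case: Lie groups}

If $G$ is a Lie group, then $G/G^0$ is discrete, and the hypothesis on
subquotients holds automatically. Thus Corollary~\ref{cohomology}
applies to every compactly generated amenable Lie group, whatever its
group of components.

\subsection*{Special case: elementary groups}

The \emph{elementary} groups form the smallest class of totally
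disconnected groups that contains the profinite and the discrete groups
and is closed under extensions and under countable increasing unions of
open subgroups. Wesolek \cite{wes} shows that this class is closed under
closed subgroups and quotients, and that it contains no member of
$\Simple$. Thus Corollary~\ref{cohomology} applies whenever $G/G^0$ is
elementary. Note that the discrete groups used to build $G/G^0$ need
not be solvable, or even elementary amenable.

\section{Groups with $T_1$ Primitive Ideal Spaces}
\label{sec:t1}

We can now return to the problem raised by
Theorem~\ref{moore rosenberg}.

\begin{cor}
  \label{t1}
  Let $G$ be a compactly generated amenable group such that $\prim G$
  is $T_1$. If $G/G^0$ has no subquotient in $\Simple$, and in
  particular if $G/G^0$ is elementary, then $G$ has polynomial growth.
\end{cor}

\begin{proof}
  If $\pi$ is irreducible and $1_G\prec\pi$, then
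  $\ker\pi\subset\ker1_G$ in $C^*(G)$. Since $\ker\pi$ is maximal, the
  two ideals coincide, and $\pi$ is trivial. So $G$ is gapped, and
  Theorem~\ref{main}(ii) applies.
\end{proof}

Read in the other direction, Theorem~\ref{main} locates the failure of
the $T_1$ property. If a compactly generated amenable group satisfies
the hypothesis on subquotients and does not have polynomial growth,
then some primitive ideal is properly contained in the kernel of the
trivial representation.

\appendix

\section{Lie groups with many components}
\label{appendix}

This appendix supplies the facts about Lie groups that were used in
Section~\ref{sec:gap}. We claim no novelty for them. The growth
criterion belongs to the theory of Guivarc'h \cite{gui} and Losert
\cite{los}, and the representation in Proposition~\ref{contraction} is
the one given by Mackey's analysis of semidirect products \cite{mac}.
We include proofs so as to have exactly the statements we need.

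\subsection{Quotients}

\begin{lem}
  \label{Lie quotient}
  Let $G$ be compactly generated and amenable, and suppose that $G/G^0$
  has polynomial growth. Then $G$ has a compact normal subgroup $C$
  such that $G/C$ is a Lie group whose group of components is virtually
  nilpotent and whose nilradical is simply connected. If that
  nilradical is trivial, then $G/C$ is discrete.
\end{lem}

\begin{proof}
  By Theorem~\ref{gromov} there is an open normal subgroup $N$ with
  $N/G^0$ compact and $G/N$ virtually nilpotent. By the Gleason--Yamabe
  theorem \cite[\S4.6]{mz}, the quotient of $N$ by some compact normal
  subgroup is a Lie group with finitely many components. In such a Lie
  group the intersection of the maximal compact subgroups is the
  largest compact normal subgroup. Hence $N$ has a largest compact
  normal subgroup $C$. It is normal in $G$, and $G/C$ is a Lie group.
  The group of components of $G/C$ maps onto $G/N$ with finite kernel,
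  so it has polynomial growth and is virtually nilpotent.

  The nilradical of $G/C$ has a unique maximal compact subgroup, which
  is a torus, and the quotient by this torus is simply connected. The
  torus is normal in $N/C$, and so is trivial. If the nilradical is
  trivial, then $(G/C)^0$ is semisimple, hence compact, hence trivial.
\end{proof}

\subsection{Semidirect products}

\begin{lem}
  \label{split}
  Let $G$ be a Lie group generated by $G^0$ and an element $t$, and let
  $V$ be a closed normal vector subgroup, with Lie algebra $\fv$.
  Suppose that $\ad t$ has no eigenvalue of modulus one on $\fv$, and
  only eigenvalues of modulus one on $\fg/\fv$. Then $G=V\rtimes L$ for
  a closed subgroup $L$ containing $t$.
\end{lem}

\begin{proof}
  The subspace $\fv$ has a unique $\ad t$-invariant complement $\fl$,
  and this is a subalgebra. So the universal cover of $G^0$ has the
  form $V\rtimes\widetilde L$, where $\widetilde L$ is simply connected
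  with Lie algebra $\fl$. Let $Z$ be the kernel of the covering map.
  Conjugation by $t$ lifts to an automorphism $\tau$ that preserves
  $V$, $\widetilde L$ and $Z$. We claim that $Z\subset\widetilde L$.

  The projection $Z'$ of $Z$ to $\widetilde L$ is the kernel of the
  covering $\widetilde L\to G^0/V$, so it is discrete and central.
  Since $Z\cap V$ is trivial, we can write
  \begin{equation*}
    Z=\{f(z)z:z\in Z'\}
  \end{equation*}
  for a map $f:Z'\to V$ that commutes with $\tau$. Because $Z$
  centralizes the abelian group $V$, so does $Z'$, and hence $f$ is a
  homomorphism.

  Let $A$ be the identity component of the center of $\widetilde L$. As
  $\widetilde L$ is simply connected, $A$ is a vector group, which we
  identify with the center of $\fl$. The restriction of $f$ to the
  discrete subgroup $Z'\cap A$ extends to a $\tau$-equivariant linear
  map on the span of that subgroup. But $\tau$ has disjoint spectra on
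  $A$ and on $V$, so $f$ vanishes on $Z'\cap A$.

  For some $k\ge1$, the restriction of $\tau^k$ lies in the identity
  component of $\aut\widetilde L=\aut\fl$. The orbit of a central
  element $z$ under this component is connected and central, and so is
  contained in $zA$. Thus $\tau^k(z)z\inv\in Z'\cap A$ for $z\in Z'$,
  and therefore $\tau^kf(z)=f(z)$. This forces $f(z)=0$, and the claim
  is proved.

  It follows that $G^0=V\rtimes L^0$, where $L^0=\widetilde L/Z$ is
  normalized by $t$. Let $L$ be generated by $L^0$ and $t$. If
  $t^n\in G^0$, write $t^n=vl$ with $v\in V$ and $l\in L^0$.
  Conjugating by $t$ gives $tvt\inv=v$, so that $v$ is trivial. Hence
  $L\cap G^0=L^0$. Therefore $L$ is closed and meets $V$ trivially, and
  clearly $G=VL$.
\end{proof}

\begin{prop}
  \label{contraction}
  Let an amenable group $L$ act linearly and continuously on a
  finite-dimensional real vector space $V$. If some $t\in L$ has an
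  eigenvalue whose modulus is not one, then $V\rtimes L$ is not gapped.
\end{prop}

\begin{proof}
  After replacing $t$ by $t\inv$ if necessary, we can find a nonzero
  $\chi$ in the dual group $\widehat V$ such that $t^n\cdot\chi\to0$.
  Identify the orbit $Y=L\cdot\chi$ with a homogeneous space of $L$,
  give it a quasi-invariant measure $m$, and define a representation on
  $L^2(Y,m)$ by
  \begin{equation*}
    \bigl(\pi(vl)\xi\bigr)(y)
    =y(v)\Bigl(\frac{d(l_*m)}{dm}(y)\Bigr)^{1/2}\xi(l\inv\cdot y).
  \end{equation*}
  Countably many of the functions $y\mapsto y(v)$ separate the points
  of $Y$, so $\pi(V)$ generates the maximal abelian algebra
  $L^\infty(Y,m)$. As $L$ is transitive on $Y$, the representation
  $\pi$ is irreducible. It is nontrivial on $V$.

  Let $K\subset L$ be compact and let $\varepsilon>0$. By Reiter's
  condition there is a compactly supported, absolutely continuous
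  probability measure $\mu$ on $L$ with $\|l_*\mu-\mu\|<\varepsilon$
  for all $l\in K$. Let $\nu_n$ be the image of $\mu$ under the
  equivariant map $l\mapsto lt^n\cdot\chi$. Then $\nu_n$ is absolutely
  continuous with respect to $m$, and the unit vector
  $\xi_n=(d\nu_n/dm)^{1/2}$ satisfies
  \begin{equation*}
    \|\pi(l)\xi_n-\xi_n\|^2\le\|l_*\nu_n-\nu_n\|<\varepsilon
    \quad\text{for $l\in K$.}
  \end{equation*}
  Moreover $\xi_n$ is supported in $(\supp\mu)t^n\cdot\chi$, and these
  sets shrink to $0$. So $\|\pi(v)\xi_n-\xi_n\|\to0$ uniformly on
  compact subsets of $V$. Thus $\pi$ almost has invariant vectors.
\end{proof}

\subsection{Growth}

The next lemma is classical; compare \cite{cg}.

\begin{lem}
  \label{bounded}
  Let $\Gamma$ be an irreducible group of linear transformations of a
  finite-dimensional real vector space $V$. If all eigenvalues of all
  elements of $\Gamma$ have modulus one, then $\Gamma$ preserves an
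  inner product.
\end{lem}

\begin{proof}
  The linear span $\mathcal A$ of $\Gamma$ is a finite-dimensional
  algebra with a faithful irreducible module, so it is simple. The
  radical of the form $(a,b)\mapsto\tr(ab)$ is an ideal of $\mathcal A$
  that does not contain $1$, and hence is zero. Choose a basis
  $g_1,\dots,g_k$ of $\mathcal A$ inside $\Gamma$. Since
  $|\tr(gg_i)|\le\dim V$ for all $g\in\Gamma$, the group $\Gamma$ is
  bounded. Its closure is thus a compact group, over which we can
  average an inner product.
\end{proof}

\begin{prop}
  \label{growth}
  Let $G$ be a Lie group such that $G/G^0$ is finitely generated and
  virtually nilpotent. If all eigenvalues of $\ad g$ have modulus one
  for every $g\in G$, then $G$ has polynomial growth.
\end{prop}

\begin{proof}
  Fix a left-invariant Riemannian metric $d$ on $G^0$, and let $W$ be
  the closed unit ball about $e$. Let $T\subset G$ be a finite
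  symmetric set whose image generates $G/G^0$, and put
  $\Sigma=W\cup T$. Below, $P$ denotes a polynomial that may change
  from line to line.

  By Lemma~\ref{bounded}, applied to the factors of a composition
  series, $\ad G$ is block triangular with orthogonal diagonal blocks
  in a suitable basis. When a product of $n$ elements of $\ad\Sigma$ is
  expanded, each nonzero term has at most $\dim\fg$ factors from above
  the diagonal. Hence $\|\ad g\|\le P(n)$ for $g\in\Sigma^n$, and so
  \begin{equation}
    \label{distortion}
    d(e,gxg\inv)\le P(n)\,d(e,x)
    \quad\text{for $g\in\Sigma^n$ and $x\in G^0$.}
  \end{equation}

  Let $x\in\Sigma^n\cap G^0$. Moving the letters from $T$ to the right,
  we can write
  \begin{equation*}
    x=(u_1w_1u_1\inv)\cdots(u_kw_ku_k\inv)\,u,
  \end{equation*}
  where $k\le n$, each $w_i$ is in $W$, and $u$ and the $u_i$ are words
  in $T$ of length at most $n$. The word $u$ is trivial in $G/G^0$.
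  This group has a finite presentation on $T$ with polynomially bounded
  Dehn function \cite{ghr}. By van Kampen's lemma, $u$ is freely equal
  to a product of at most $P(n)$ conjugates of relators and their
  inverses, with conjugating words of length at most $P(n)$. The
  relators represent finitely many elements of $G^0$. So
  \eqref{distortion} yields $d(e,x)\le P(n)$.

  The connected group $G^0$ is of type R, and so has polynomial growth
  \cite{gui, jen}. Therefore the Haar measure of $\Sigma^n\cap G^0$ is
  at most $P(n)$. Finally, $\Sigma^n$ meets at most $P(n)$ cosets of
  $G^0$, and for $y\in\Sigma^n$ we have
  \begin{equation*}
    \Sigma^n\cap yG^0\subset y(\Sigma^{2n}\cap G^0). \qedhere
  \end{equation*}
\end{proof}

\begin{thebibliography}{99}

\bibitem{bh}
B.~Bekka and P.~de la Harpe, \emph{Unitary representations of groups,
duals, and characters}, Math. Surveys Monogr., vol.~250, Amer. Math.
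Soc., Providence, RI, 2020.

\bibitem{bhv}
B.~Bekka, P.~de la Harpe, and A.~Valette, \emph{Kazhdan's property
(T)}, New Math. Monogr., vol.~11, Cambridge Univ. Press, Cambridge,
2008.

\bibitem{bs}
R.~Bieri and R.~Strebel, \emph{Almost finitely presented soluble
groups}, Comment. Math. Helv. \textbf{53} (1978), 258--278.

\bibitem{cm}
P.-E. Caprace and N.~Monod, \emph{Decomposing locally compact groups
into simple pieces}, Math. Proc. Cambridge Philos. Soc. \textbf{150}
(2011), 97--128.

\bibitem{crw}
P.-E. Caprace, C.~D. Reid, and G.~A. Willis, \emph{Locally normal
subgroups of totally disconnected groups. Part II: Compactly generated
simple groups}, Forum Math. Sigma \textbf{5} (2017), e12.

\bibitem{carmor}
A.~L. Carey and W.~Moran, \emph{Some groups with $T_1$ primitive ideal
spaces}, J. Austral. Math. Soc. Ser. A \textbf{38} (1985), 55--64.

\bibitem{cn}
J.~Christensen and S.~Neshveyev, \emph{The ideal structure of
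$C^*$-algebras of \'etale groupoids with isotropy groups of local
polynomial growth}, preprint, 2024, arXiv:2412.11805.

\bibitem{cg}
J.-P. Conze and Y.~Guivarc'h, \emph{Remarques sur la distalit\'e dans
les espaces vectoriels}, C. R. Acad. Sci. Paris S\'er. A \textbf{278}
(1974), 1083--1086.

\bibitem{dix}
J.~Dixmier, \emph{Sur les $C^*$-alg\`ebres}, Bull. Soc. Math. France
\textbf{88} (1960), 95--112.

\bibitem{ech}
S.~Echterhoff, \emph{On maximal prime ideals in certain group
$C^*$-algebras and crossed product algebras}, J. Operator Theory
\textbf{23} (1990), 317--338.

\bibitem{er}
C.~Eckhardt and S.~Raum, \emph{$C^*$-superrigidity of 2-step nilpotent
groups}, Adv. Math. \textbf{338} (2018), 175--195.

\bibitem{ghr}
S.~M. Gersten, D.~F. Holt, and T.~R. Riley, \emph{Isoperimetric
inequalities for nilpotent groups}, Geom. Funct. Anal. \textbf{13}
(2003), 795--814.

\bibitem{gro}
M.~Gromov, \emph{Groups of polynomial growth and expanding maps}, Inst.
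Hautes \'Etudes Sci. Publ. Math. \textbf{53} (1981), 53--73.

\bibitem{gui}
Y.~Guivarc'h, \emph{Croissance polynomiale et p\'eriodes des fonctions
harmoniques}, Bull. Soc. Math. France \textbf{101} (1973), 333--379.

\bibitem{jen}
J.~W. Jenkins, \emph{Growth of connected locally compact groups}, J.
Funct. Anal. \textbf{12} (1973), 113--127.

\bibitem{los}
V.~Losert, \emph{On the structure of groups with polynomial growth},
Math. Z. \textbf{195} (1987), 109--117.

\bibitem{lud}
J.~Ludwig, \emph{Prime ideals in the $C^*$-algebra of a nilpotent
group}, Monatsh. Math. \textbf{101} (1986), 159--165.

\bibitem{mac}
G.~W. Mackey, \emph{Induced representations of locally compact groups.
I}, Ann. of Math. (2) \textbf{55} (1952), 101--139.

\bibitem{mil}
J.~Milnor, \emph{Growth of finitely generated solvable groups}, J.
Differential Geom. \textbf{2} (1968), 447--449.

\bibitem{mz}
D.~Montgomery and L.~Zippin, \emph{Topological transformation groups},
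Interscience, New York, 1955.

\bibitem{mr}
C.~C. Moore and J.~Rosenberg, \emph{Groups with $T_1$ primitive ideal
spaces}, J. Funct. Anal. \textbf{22} (1976), 204--224.

\bibitem{pal}
T.~W. Palmer, \emph{Classes of nonabelian, noncompact, locally compact
groups}, Rocky Mountain J. Math. \textbf{8} (1978), 683--741.

\bibitem{puk}
L.~Pukanszky, \emph{The primitive ideal space of solvable Lie groups},
Invent. Math. \textbf{22} (1973), 75--118.

\bibitem{tro}
V.~I. Trofimov, \emph{Graphs with polynomial growth}, Math. USSR-Sb.
\textbf{51} (1985), 405--417.

\bibitem{var}
V.~S. Varadarajan, \emph{Lie groups, Lie algebras, and their
representations}, Graduate Texts in Mathematics, vol.~102,
Springer-Verlag, New York, 1984.

\bibitem{wes}
P.~Wesolek, \emph{Elementary totally disconnected locally compact
groups}, Proc. Lond. Math. Soc. (3) \textbf{110} (2015), 1387--1434.

\end{thebibliography}

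\end{document}
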